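\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Sph}{\mathcal{S}^{d-1}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the equivalence of generalized solution concepts for the Euler equations}
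\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eiter, Lasarzik and Wiedemann showed that energy-variational, dissipative weak and measure-valued solutions of the incompressible Euler equations in a bounded Lipschitz domain describe the same velocities and energies. We give a simpler proof. One application of the Hahn--Banach theorem, to scalar functions of direction, position and time, turns the energy-variational inequality into a nonnegative measure. This measure is already the concentration part of a measure-valued solution with the prescribed energy, and its second moment is a Reynolds defect. The argument also yields the sharp equivalence of energy-variational and dissipative weak solutions for the isentropic Euler system.
\end{abstract}

\section{Introduction}

An energy bound does not suffice to pass to the limit in the convective term of the Euler equations, and several notions of solution have been designed to record what is lost in such a limit. The measure-valued solutions of DiPerna and Majda~\cite{DM}, usually written in the form due to Alibert and Bouchitt\'e~\cite{AB}, record the distribution of oscillations and concentrations. Under an energy inequality they enjoy weak-strong uniqueness~\cite{BDS}. Dissipative weak solutions retain only a positive semi-definite matrix measure, the Reynolds defect. Energy-variational solutions~\cite{EL,ELS} retain a single number at each time, the energy defect. Like the dissipative solutions of Lions~\cite{Lions}, they replace the equation by an inequality.

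For incompressible flow, the three concepts lead to the same velocities and energies. Eiter and Lasarzik~\cite{EL} identified energy-variational and dissipative weak solutions on the torus. De Lellis and Sz\'ekelyhidi~\cite[Sec.~2.4]{DS} had noted that a subsolution with locally integrable stress extends to a measure-valued solution by matching moments. The full equivalence, in bounded Lipschitz domains, is the main theorem of Eiter, Lasarzik and Wiedemann~\cite[Thm.~3.5]{ELW}.

Their proof, the only one we know of, reaches a measure-valued solution in two stages. First, a Reynolds defect is obtained from the Hahn--Banach theorem and the description of the dual of $L^1(0,T;C(\Ob;\R^{d\times d}))$. Then a generalized Young measure is fitted to this defect. To do so, the trace is corrected to match the energy, and the result is split into an absolutely continuous and a singular part. These are realized by Gaussian measures and by a pointwise eigendecomposition, respectively.

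In this article we obtain the measure-valued solution in one stage. For a solenoidal test function $\varphi$, the weight in the energy-variational inequality is twice the maximum of the scalar function
\[
(\theta,x)\mapsto-\nabla\varphi(x):\theta\otimes\theta\qquad\text{on }\Sph\times\Ob .
\]
A linear functional dominated by a maximum is an average with respect to a probability measure. If the Hahn--Banach theorem is applied to functions of $(\theta,x,t)$, it therefore produces the concentration measure and the concentration angles themselves, with exactly the required mass. The whole second stage disappears, and so does the need to carry it out measurably in space and time. The duality for Bochner spaces is replaced by the disintegration of a finite scalar measure.

The scaling of test functions and the idea of creating the defect by the Hahn--Banach theorem are taken from~\cite{EL,ELW}. The two easy implications in our proof rearrange the last step of the proof in~\cite{ELW}. Prescribing a marginal through a sublinear functional is a classical device, see Strassen~\cite{Strassen}, and Lasarzik~\cite[Sec.~2]{Las} used a Hahn--Banach extension on a compactified state space to construct Young measures whose moments are given beforehand. Our contribution is to apply the extension on the sphere directly to the energy-variational inequality, so that no moments have to be found or matched.

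Section~\ref{sec:prelim} fixes the notation, recalls three textbook theorems and proves one lemma. Section~\ref{sec:incomp} contains the equivalence theorem and its proof. In Section~\ref{sec:comp} we apply the same lemma to the isentropic Euler system. The Euler--Korteweg and Euler--Poisson systems, which are also studied in~\cite{ELW}, are not considered here.

\section{Notation and preliminaries}\label{sec:prelim}

For $B,C\in\R^{d\times d}$ we put $B:C=\sum_{i,j}B_{ij}C_{ij}$. The symmetric part of $B$ is $(B)_{\sym}$, and the negative semi-definite part of $(B)_{\sym}$ is $(B)_{\sym,-}$. As in~\cite{EL}, matrices carry the spectral norm. We write $I_d$ for the identity matrix and $\R^{d\times d}_{\sym,+}$ for the symmetric positive semi-definite matrices.

The symbols $\calM$, $\calM^+$ and $\calP$ stand for finite, finite nonnegative and probability Borel measures, and $L^\infty_{w^*}$ for weakly* measurable, essentially bounded families of measures. The integral of $f$ with respect to $\nu$ is also written $\langle\nu,f\rangle$, with integration variable $\xi$ on $\R^d$ and $\theta$ on the unit sphere $\Sph$.

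Let $\Omega\subset\R^d$ be a bounded domain. For $\frakR\in\calM(\Ob;\R^{d\times d}_{\sym,+})$, $B\in C(\Ob;\R^{d\times d})$ and $c\in\R$ we have
\begin{equation}\label{eq:psd}
B:\theta\otimes\theta\geq-c\ \text{ on }\Sph\times\Ob
\quad\Longrightarrow\quad
\int_{\Ob}B:\mathrm d\frakR\geq-c\tr\frakR(\Ob),
\end{equation}
because $(B)_{\sym}+cI_d$ is positive semi-definite and therefore pairs nonnegatively with~$\frakR$.

We use the following standard results, in which $X$ and $Z$ are compact metric spaces.
\begin{itemize}
\item \emph{Hahn--Banach}~\cite[Thm.~1.1]{Brezis}. Let $\mathfrak p$ be a sublinear functional on a real vector space. A linear functional $L\leq\mathfrak p$ on a subspace has a linear extension $L\leq\mathfrak p$ to the whole space.
\item \emph{Riesz}~\cite[Thm.~2.14]{Rudin}. Every positive linear functional on $C(X)$ is the integral with respect to a unique $\mu\in\calM^+(X)$.
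\item \emph{Disintegration}~\cite[Thm.~5.3.1]{AGS}. If $\mu\in\calM^+(Z\times X)$ has marginal $\sigma$ on $X$, then $\mathrm d\mu(z,x)=\mathrm d\kappa_x(z)\dd\sigma(x)$ for a Borel family $(\kappa_x)_{x\in X}$ in $\calP(Z)$.
\end{itemize}

\begin{lem}\label{lem:max}
Let $M$ be a nonempty compact metric space, $T>0$ and $0\leq w\in L^\infty(0,T)$. For $f\in C(M\times[0,T])$ set
\[
\mathfrak p(f):=\int_0^T w(t)\max_{z\in M}f(z,t)\dd t .
\]
Let $\ell\colon Y\to\R$ and $A\colon Y\to C(M\times[0,T])$ be linear maps on a real vector space $Y$ with $\ell(\varphi)\leq\mathfrak p(A\varphi)$ for all $\varphi\in Y$. Then there is $\mu\in\calM^+(M\times[0,T])$ with time marginal $w\dd t$ such that $\ell(\varphi)=\int A\varphi\dd\mu$ for all $\varphi\in Y$.
\end{lem}

\begin{proof}
If $A\varphi=0$, then $\pm\ell(\varphi)\leq0$. Hence $L(A\varphi):=\ell(\varphi)$ defines a linear functional on the range of $A$. Since $\mathfrak p$ is sublinear, it extends to a linear functional $L\leq\mathfrak p$ on $C(M\times[0,T])$. For $f\leq0$ we have $L(f)\leq\mathfrak p(f)\leq0$, so $L$ is positive and is given by a measure $\mu\geq0$. If $f$ depends on $t$ only, then $\pm L(f)\leq\mathfrak p(\pm f)=\pm\int_0^Twf\dd t$, which identifies the marginal.
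\end{proof}

\section{The incompressible Euler equations}\label{sec:incomp}

Fix a bounded Lipschitz domain $\Omega\subset\R^d$ with outer normal $n$, and a time $T>0$. Let $L^2_\sigma(\Omega)$ be the $L^2$-closure of the smooth, compactly supported solenoidal fields. Given $v_0\in L^2_\sigma(\Omega)$, we consider
\[
\partial_tv+(v\cdot\nabla)v+\nabla p=0,\quad\dv v=0\quad\text{in }\Omega\times(0,T),
\qquad v\cdot n|_{\partial\Omega}=0,\qquad v(0)=v_0 .
\]
All three solution concepts use the test space
\[
\Y:=\big\{\varphi\in C^1(\Ob\times[0,T];\R^d)\ \big|\ \dv\varphi=0,\ \varphi\cdot n=0\text{ on }\partial\Omega\times[0,T]\big\}.
\]
We set $\E(v):=\frac12\|v\|_{L^2(\Omega)}^2$. To a pair
\begin{equation}\label{eq:class}
(v,E)\in L^\infty(0,T;L^2_\sigma(\Omega))\times\BV([0,T])
\end{equation}
we associate the \emph{energy defect} $\zeta:=E-\E(v)\in L^\infty(0,T)$ and the \emph{residual}
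\[
\ell_s^t(\varphi):=-\int_\Omega v\cdot\varphi\dd x\,\Big|_s^t
+\int_s^t\!\!\int_\Omega v\cdot\partial_t\varphi+v\otimes v:\nabla\varphi\dd x\dd\tau ,
\]
where $v(0)$ stands for $v_0$. The phrase ``for a.a.\ $0\leq s<t$'' means for almost all $s<t$ in $(0,T)$, and also for $s=0$ and almost all $t$. In this notation, the definitions of~\cite[Sec.~3]{ELW} read as follows.

\begin{dfn}\label{def:envar}
A pair~\eqref{eq:class} is an \emph{energy-variational solution} if $\zeta\geq0$ a.e.\ and
\begin{equation}\label{eq:envar}
E\big|_s^t+\ell_s^t(\varphi)\leq\int_s^t\K(\varphi)\,\zeta\dd\tau,
\qquad\K(\varphi):=2\|(\nabla\varphi)_{\sym,-}\|_{L^\infty(\Omega;\R^{d\times d})},
\end{equation}
for all $\varphi\in\Y$ and a.a.\ $0\leq s<t$.
\end{dfn}

\begin{dfn}\label{def:diss}
A pair~\eqref{eq:class} is a \emph{dissipative weak solution} if $E$ is nonincreasing and there is $\frakR\in L^\infty_{w^*}(0,T;\calM(\Ob;\R^{d\times d}_{\sym,+}))$ with $\frac12\tr\frakR_t(\Ob)\leq\zeta(t)$ a.e.\ and
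\begin{equation}\label{eq:diss}
\ell_s^t(\varphi)+\int_s^t\!\!\int_{\Ob}\nabla\varphi:\mathrm d\frakR_\tau\dd\tau=0
\end{equation}
for all $\varphi\in\Y$ and a.a.\ $0\leq s<t$.
\end{dfn}

\begin{dfn}\label{def:mv}
A \emph{measure-valued solution} is a triple
\begin{gather*}
\nu^o\in L^\infty_{w^*}(\Omega\times(0,T);\calP(\R^d)),\qquad
\lambda\in L^\infty_{w^*}(0,T;\calM^+(\Ob)),\\
\nu^\infty\in L^\infty_{w^*}(\Ob\times(0,T);\mathrm d\lambda_t\dd t;\calP(\Sph))
\end{gather*}
with the following properties. Its \emph{mean} $v:=\langle\nu^o,\xi\rangle$ lies in $L^2_\sigma(\Omega)$ at almost every time. Its \emph{energy}
\begin{equation}\label{eq:energy}
E(t):=\frac12\int_\Omega\langle\nu^o_{x,t},|\xi|^2\rangle\dd x+\frac12\lambda_t(\Ob)
\end{equation}
satisfies $E(t)\leq E(s)$ for a.a.\ $s<t$ in $(0,T)$. For all $\varphi\in\Y$ and a.a.\ $s<t$ in $(0,T)$,
\begin{equation}\label{eq:mv}
\begin{aligned}
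\int_\Omega v\cdot\varphi\dd x\,\Big|_s^t
=\int_s^t\bigg[&\int_\Omega v\cdot\partial_t\varphi+\langle\nu^o,\xi\otimes\xi\rangle:\nabla\varphi\dd x\\
&+\int_{\Ob}\langle\nu^\infty,\theta\otimes\theta\rangle:\nabla\varphi\dd\lambda_\tau\bigg]\dd\tau .
\end{aligned}
\end{equation}
Finally, the weakly continuous representative of $v$ equals $v_0$ at $t=0$.
\end{dfn}

\begin{remark}[Representatives and initial values]\label{rem:conv}
Functions that agree a.e.\ are identified. Thus monotonicity of $E$ refers to a representative, and $E(0)$ may be read as $E(0+)$ or as any larger number. The concepts are compared in the class~\eqref{eq:class}, which for a measure-valued solution just means that the energy is bounded.

In this class the bracket in~\eqref{eq:mv} is bounded in $\tau$. Time-independent test functions are dense in $L^2_\sigma(\Omega)$, so $v$ does have a weakly continuous representative, and for it~\eqref{eq:mv} extends by continuity to all $s<t$ in $[0,T]$. The initial condition therefore holds if and only if~\eqref{eq:mv} is valid for $s=0$ and a.a.\ $t$, with $v_0$ in place of $v(0)$. We use it in this form.
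\end{remark}

\begin{thm}[{\cite[Thm.~3.5]{ELW}}]\label{thm:main}
For a pair $(v,E)$ as in~\eqref{eq:class}, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{it:envar} $(v,E)$ is an energy-variational solution.
\item\label{it:diss} $(v,E)$ is a dissipative weak solution.
\item\label{it:mv} There is a measure-valued solution with mean $v$ and energy $E$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M:=\Sph\times\Ob$, and for $\varphi\in\Y$ define
\[
A\varphi(\theta,x,t):=-\nabla\varphi(x,t):\theta\otimes\theta .
\]
The maximum of $A\varphi$ over $\theta$ is minus the smallest eigenvalue of $(\nabla\varphi)_{\sym}$. This eigenvalue is nonpositive because $\dv\varphi=0$. Hence
\begin{equation}\label{eq:key}
\K(\varphi(t))=2\max_{M}A\varphi(\cdot,t).
\end{equation}

\emph{\ref{it:envar} implies \ref{it:mv}.}
Taking $\varphi=0$ in~\eqref{eq:envar} shows that $E$ is nonincreasing. Let $\Y_0$ consist of those $\varphi\in\Y$ that vanish for $t$ near $T$. For such $\varphi$, the number $\ell(\varphi):=\ell_0^t(\varphi)$ is the same for all $t$ near $T$. Since $E\geq0$, inequality~\eqref{eq:envar} for $\alpha\varphi$ with $\alpha>0$ gives
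\[
\ell(\varphi)\leq\frac{E(0)}{\alpha}+\int_0^T\K(\varphi)\,\zeta\dd t .
\]
Let $\alpha\to\infty$. By~\eqref{eq:key}, Lemma~\ref{lem:max} applies with $Y=\Y_0$ and $w=2\zeta$. It provides a measure $\mu\geq0$ on $\Sph\times\Ob\times[0,T]$ with time marginal $2\zeta\dd t$ and
\begin{equation}\label{eq:rep}
\ell(\varphi)+\int\nabla\varphi:\theta\otimes\theta\dd\mu=0\qquad\text{for all }\varphi\in\Y_0 .
\end{equation}
We disintegrate $\mu$ over $(x,t)$, and then its $(x,t)$-marginal over $t$. This gives
\[
\mathrm d\mu=\mathrm d\nu^\infty_{x,t}(\theta)\dd\lambda_t(x)\dd t,
\qquad\nu^\infty_{x,t}\in\calP(\Sph),\qquad\lambda_t(\Ob)=2\zeta(t).
\]
Set $\nu^o_{x,t}:=\delta_{v(x,t)}$. The triple $(\nu^o,\lambda,\nu^\infty)$ lies in the spaces of Definition~\ref{def:mv}, its mean is $v$, and its energy is $\E(v)+\zeta=E$.

It remains to localize~\eqref{eq:rep} in time. Given $\varphi\in\Y$, put $g:=\int_\Omega v\cdot\varphi\dd x$ and $g_0:=\int_\Omega v_0\cdot\varphi(0)\dd x$, and let $h\in L^\infty(0,T)$ be the bracket in~\eqref{eq:mv}. For every $\phi\in C^1_c([0,T))$, equation~\eqref{eq:rep} for $\phi\varphi$ reads
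\[
\phi(0)g_0+\int_0^T\phi'g+\phi h\dd t=0 .
\]
Thus $g(t)=g_0+\int_0^th\dd\tau$ for a.a.\ $t$, which is~\eqref{eq:mv} together with the initial condition.

\emph{\ref{it:mv} implies \ref{it:diss}.}
The energy $E$ is nonincreasing by assumption. The formula
\[
\mathrm d\frakR_t:=\langle\nu^o,(\xi-v)\otimes(\xi-v)\rangle\dd x+\langle\nu^\infty,\theta\otimes\theta\rangle\dd\lambda_t
\]
defines a weakly* measurable family of positive semi-definite measures. As $v$ is the mean of $\nu^o$, the first density equals $\langle\nu^o,\xi\otimes\xi\rangle-v\otimes v$. Hence~\eqref{eq:mv} becomes~\eqref{eq:diss}, and~\eqref{eq:energy} becomes $\frac12\tr\frakR_t(\Ob)=\zeta(t)$. In particular, $\frakR$ is essentially bounded in time.

\emph{\ref{it:diss} implies \ref{it:envar}.}
We have $\zeta(t)\geq\frac12\tr\frakR_t(\Ob)\geq0$. By~\eqref{eq:key}, we may use~\eqref{eq:psd} with $B=\nabla\varphi$ and $c=\frac12\K(\varphi)$. Then~\eqref{eq:diss} yields
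\[
\ell_s^t(\varphi)\leq\int_s^t\tfrac12\K(\varphi)\tr\frakR_\tau(\Ob)\dd\tau\leq\int_s^t\K(\varphi)\,\zeta\dd\tau .
\]
Adding $E|_s^t\leq0$ gives~\eqref{eq:envar}.
\end{proof}

The construction also shows that oscillations can always be traded for concentrations.

\begin{cor}
For every measure-valued solution with bounded energy there is one with the same mean $v$, the same energy, and oscillation measure $\nu^o=\delta_v$.
\end{cor}

\begin{proof}
Pass from~\ref{it:mv} to~\ref{it:envar}, and return to~\ref{it:mv} by the construction above.
\end{proof}

\section{Isentropic Euler equations in a bounded domain}\label{sec:comp}

For compressible flow only the set $M$ and the map $A$ have to be changed. Lemma~\ref{lem:max} then takes the place of the results on cones and dual norms in~\cite[Lemmas~2.1--2.4]{ELW}. With $\Omega$ and $T$ as before and $\gamma>1$, consider
\[
\partial_t\rho+\dv m=0,\qquad
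\partial_tm+\dv\Big(\frac{m\otimes m}{\rho}\Big)+\nabla\rho^\gamma=0,\qquad
m\cdot n|_{\partial\Omega}=0,
\]
with initial data $(\rho_0,m_0)$. The energy is
\[
\E(\rho,m):=\int_\Omega\frac{|m|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}\dd x,
\]
where the integrand is $0$ at $(0,0)$ and $\infty$ at all other points with $\rho\leq0$. Both solution concepts concern triples
\begin{equation}\label{eq:classc}
(\rho,m,E)\in L^\infty(0,T;L^\gamma(\Omega))\times L^\infty(0,T;L^{\frac{2\gamma}{\gamma+1}}(\Omega;\R^d))\times\BV([0,T])
\end{equation}
with $\zeta:=E-\E(\rho,m)\geq0$ a.e. The test functions are the pairs $(\psi,\varphi)$ in $C^1([0,T];C^1(\Ob;\R\times\R^d))$ with $\varphi\cdot n=0$ on $\partial\Omega$. The residual is now
\begin{align*}
\ell_s^t(\psi,\varphi):={}&-\int_\Omega\rho\psi+m\cdot\varphi\dd x\,\Big|_s^t
+\int_s^t\!\!\int_\Omega\rho\,\partial_t\psi+m\cdot\nabla\psi\dd x\dd\tau\\
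&+\int_s^t\!\!\int_\Omega m\cdot\partial_t\varphi+\Big(\frac{m\otimes m}{\rho}+\rho^\gamma I_d\Big):\nabla\varphi\dd x\dd\tau,
\end{align*}
where $(\rho,m)(0)$ stands for $(\rho_0,m_0)$ and the flux vanishes on $\{\rho=0\}$.

\begin{dfn}
A triple~\eqref{eq:classc} with $\zeta\geq0$ is an \emph{energy-variational solution} if
\begin{equation}\label{eq:envarc}
E\big|_s^t+\ell_s^t(\psi,\varphi)\leq\int_s^t\tilde\K(\varphi)\,\zeta\dd\tau
\end{equation}
for all test functions and a.a.\ $0\leq s<t$, where
\[
\tilde\K(\varphi):=\max\big\{2\|(\nabla\varphi)_{\sym,-}\|_{L^\infty(\Omega;\R^{d\times d})},\ (\gamma-1)\|(\dv\varphi)_-\|_{L^\infty(\Omega)}\big\}.
\]
\end{dfn}

\begin{dfn}
A triple~\eqref{eq:classc} with $\zeta\geq0$ is a \emph{dissipative weak solution} if $E$ is nonincreasing and there are $\frakR^1\in L^\infty_{w^*}(0,T;\calM(\Ob;\R^{d\times d}_{\sym,+}))$ and $\frakR^2\in L^\infty_{w^*}(0,T;\calM^+(\Ob))$ such that
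\begin{gather}
\ell_s^t(\psi,\varphi)+\int_s^t\bigg[\int_{\Ob}\nabla\varphi:\mathrm d\frakR^1_\tau+\int_{\Ob}\dv\varphi\dd\frakR^2_\tau\bigg]\dd\tau=0,\label{eq:dissc}\\
\frac12\tr\frakR^1_t(\Ob)+\frac1{\gamma-1}\frakR^2_t(\Ob)\leq\zeta(t)\label{eq:boundc}
\end{gather}
for all test functions and a.a.\ $0\leq s<t$.
\end{dfn}

\begin{thm}[{\cite[Thm.~4.4]{ELW}}]
The energy-variational solutions of the isentropic Euler system are exactly its dissipative weak solutions.
\end{thm}

\begin{proof}
Let $M$ be the disjoint union of $\Sph\times\Ob$, a copy of $\Ob$, and one further point. On these three pieces, define $A(\psi,\varphi)$ by
\[
-2\,\nabla\varphi:\theta\otimes\theta,\qquad-(\gamma-1)\dv\varphi,\qquad0,
\]
respectively. Then $\tilde\K(\varphi(t))=\max_MA(\psi,\varphi)(\cdot,t)$.

Assume~\eqref{eq:envarc}. The zero test function shows that $E$ is nonincreasing. For test functions vanishing near $T$, put $\ell:=\ell_0^t$ with $t$ near $T$. Scaling as in the proof of Theorem~\ref{thm:main} gives $\ell(\psi,\varphi)\leq\int_0^T\tilde\K(\varphi)\zeta\dd t$. By Lemma~\ref{lem:max} with $w=\zeta$ and disintegration over $t$,
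\[
\ell(\psi,\varphi)=\int_0^T\!\!\int_MA(\psi,\varphi)\dd\mu_t\dd t,
\qquad\mu_t\in\calM^+(M),\quad\mu_t(M)=\zeta(t).
\]
Using the first and the second piece of $M$, respectively, we set
\[
\frakR^1_t(U):=2\int_{\Sph\times U}\theta\otimes\theta\dd\mu_t,\qquad
\frakR^2_t(U):=(\gamma-1)\,\mu_t(U)
\]
for Borel sets $U\subset\Ob$. The left-hand side of~\eqref{eq:boundc} is the $\mu_t$-mass of these two pieces, so it is at most $\zeta(t)$. Testing with $(\phi\psi,\phi\varphi)$ for $\phi\in C_c^1([0,T))$ gives~\eqref{eq:dissc} by the same localization in time as before.

Conversely, assume~\eqref{eq:dissc} and~\eqref{eq:boundc}. We apply~\eqref{eq:psd} to $\frakR^1$ with $c=\frac12\tilde\K(\varphi)$, and we integrate $\dv\varphi\geq-\tilde\K(\varphi)/(\gamma-1)$ against $\frakR^2$. This gives $\ell_s^t(\psi,\varphi)\leq\int_s^t\tilde\K(\varphi)\zeta\dd\tau$, and~\eqref{eq:envarc} follows because $E$ is nonincreasing.
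\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
J.-J.~Alibert and G.~Bouchitt\'e.
Non-uniform integrability and generalized Young measures.
\emph{J. Convex Anal.} 4 (1997), 129--147.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
2nd ed., Birkh\"auser, 2008.

\bibitem{BDS}
Y.~Brenier, C.~De~Lellis and L.~Sz\'ekelyhidi~Jr.
Weak-strong uniqueness for measure-valued solutions.
\emph{Comm. Math. Phys.} 305 (2011), 351--361.

\bibitem{Brezis}
H.~Brezis.
\emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}.
Springer, 2011.

\bibitem{DS}
C.~De~Lellis and L.~Sz\'ekelyhidi~Jr.
The $h$-principle and the equations of fluid dynamics.
\emph{Bull. Amer. Math. Soc.} 49 (2012), 347--375. arXiv:1111.2700.

\bibitem{DM}
R.~J.~DiPerna and A.~J.~Majda.
Oscillations and concentrations in weak solutions of the incompressible fluid equations.
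\emph{Comm. Math. Phys.} 108 (1987), 667--689.

\bibitem{EL}
T.~Eiter and R.~Lasarzik.
Existence of energy-variational solutions to hyperbolic conservation laws.
\emph{Calc. Var. Partial Differential Equations} 63 (2024). arXiv:2211.12307.

\bibitem{ELS}
T.~Eiter, R.~Lasarzik and M.~\'Sliwi\'nski.
Existence and selection of solutions in the energy-variational framework with applications in fluid dynamics.
arXiv:2601.20455, 2026.

\bibitem{ELW}
T.~Eiter, R.~Lasarzik and E.~Wiedemann.
On the equivalence of generalized solution concepts for systems of hyperbolic conservations laws in fluid dynamics.
arXiv:2604.00957, 2026.

\bibitem{Las}
R.~Lasarzik.
Energy-variational structure in evolution equations.
arXiv:2503.11438, 2025.

\bibitem{Lions}
P.-L.~Lions.
\emph{Mathematical Topics in Fluid Mechanics. Vol.~1: Incompressible Models}.
Oxford University Press, 1996.

\bibitem{Rudin}
W.~Rudin.
\emph{Real and Complex Analysis}.
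3rd ed., McGraw--Hill, 1987.

\bibitem{Strassen}
V.~Strassen.
The existence of probability measures with given marginals.
\emph{Ann. Math. Statist.} 36 (1965), 423--439.

\end{thebibliography}

\end{document}
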